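\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Cs}{2^{\mathbb{N}}}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\uh}[1]{{\upharpoonright_{#1}}}

\begin{document}

\title{Which maps are needed to characterize Martin-L\"of randomness?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rute proved that the Martin-L\"of randoms form the largest subset of $\Cs$ satisfying randomness conservation and no-randomness-from-nothing for all almost-everywhere computable measure-preserving maps. We show that two maps suffice, each at most two-to-one, and that neither number can be lowered. The main step uses expander graphs to build three total computable measure-preserving maps, each reading only one bit ahead of its output, such that a sequence is Martin-L\"of random exactly when its three images are computably random, or even just Church stochastic. No pair of total two-to-one maps does this. We also show that no-randomness-from-nothing for Schnorr randomness fails for total two-to-one maps, and we answer Rute's question about sums of measures.
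\end{abstract}

\maketitle

\section{Introduction}

Suppose that an algorithm turns fair coin tosses into fair coin tosses. One expects it to send random inputs to random outputs, and one expects every random output to be explained by a random input. Martin-L\"of's definition of randomness \cite{ML} meets both expectations. The two weaker notions due to Schnorr \cite{Schnorr}, computable randomness and Schnorr randomness, each meet only one.

For example, consider the algorithm that replaces $x\in\Cs$ by the sequence of sums $x(n)+x(n+1)$ modulo $2$. It preserves the fair-coin measure $\lambda$, and every output has exactly two preimages. It forgets a single bit of its input. We will see that maps which forget no more than this are already enough to single out Martin-L\"of randomness.

Throughout, \emph{measure-preserving} refers to $\lambda$ on both sides. Let $T$ be an almost-everywhere (a.e.)\ computable measure-preserving map. A set $R\subseteq\Cs$ satisfies \emph{randomness conservation} for $T$ if $R\subseteq\operatorname{dom}T$ and $T(R)\subseteq R$. It satisfies \emph{no-randomness-from-nothing} for $T$ if $R\subseteq T(R)$. We call $R$ \emph{invariant} under $T$ if it satisfies both. Write $\MLR\subsetneq\CR\subsetneq\SR$ for the sets of Martin-L\"of, computably, and Schnorr random sequences. The following is known.

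\begin{thm}\label{thm:known}
For the class of all a.e.\ computable measure-preserving maps:
\begin{enumerate}
\item $\MLR$ is invariant, and $\SR$ satisfies randomness conservation \textup{(}see \cite[Thms.~3.2, 3.5, 4.1]{BP} and \cite{BHS}\textup{)}.
\item $\CR$ is the largest set satisfying no-randomness-from-nothing \textup{(}Rute \cite[Thms.~7, 25]{Rute}\textup{)}.
\item $\MLR$ is the largest invariant set \textup{(}Rute \cite[Thm.~36]{Rute}\textup{)}.
\end{enumerate}
\end{thm}

We strengthen (3). Call a map \emph{two-to-one} if every point, without exception, has at most two preimages. Let $G$ be the map that flips the first bit, and let $P$ be the null set of sequences in which the word $11$ never occurs.

\begin{thm}\label{thm:main}
There is a total computable, measure-preserving, two-to-one map $F$ such that $\MLR$ is the largest set $R\subseteq\Cs\smallsetminus P$ with $F(R)=G(R)=R$.

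Consequently, if $G_0$ is the restriction of $G$ to the effectively open set $\{bx:b\in\{0,1\},\ x\notin P\}$, then $\MLR$ is the largest subset of $\Cs$ invariant under $F$ and $G_0$.
\end{thm}

Some set must be excluded in the first statement, because total computable measure-preserving maps are onto. The theorem is optimal in the number of maps and in the number of preimages: neither a single map nor any family of injective maps will do.

The difficulty lies in bounding the number of preimages. Rute's proof combines two constructions. The first is Petrovi\'c's universal pair of sequence-set betting strategies \cite{Pet12}, which sends a point outside $\MLR$ to a point outside $\CR$. The second is Rute's map omitting a given point outside $\CR$, obtained by projecting the region under a graph onto its base. Neither construction bounds the size of the fibers, and we replace both.

In Section~\ref{sec:three} we construct three maps, each reading one bit ahead of its output, such that $x\in\MLR$ if and only if the three images of $x$ are Church stochastic. This should be compared with Kolmogorov--Loveland randomness, where a map may postpone arbitrarily many bits but can only copy bits of its input. Liu and Meng \cite{LM} recently proved that all such maps together, followed by computable martingales, fail to characterize $\MLR$. Petrovi\'c \cite{Pet26} showed that two Kolmogorov--Loveland strategies do suffice after an encoding which replaces each sequence by a continuum of sequences.

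In Section~\ref{sec:two} we prove that three is the least possible number of total two-to-one maps for this purpose. Petrovi\'c's pair therefore cannot be made two-to-one.

In Section~\ref{sec:nrfn} we show that every point outside $\CR$ lacks a Schnorr random preimage under some total two-to-one map. It follows that a sequence can be Schnorr random for a sum of two computable measures without being Schnorr random for either. This gives a negative answer to \cite[Question~23]{Rute}.

In Section~\ref{sec:main} we assemble these maps to prove Theorem~\ref{thm:main}, and we prove its optimality.

\subsection{Status of the characterizations}
The table gives the largest set with each property for three classes of a.e.\ computable measure-preserving maps. Rute also has versions of the first row for arbitrary computable measures. Our results concern the fair-coin measure.

\medskip
\begin{center}
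\begin{tabular}{lll}
\toprule
Maps & No-randomness-from-nothing & Invariance\\
\midrule
all & $\CR$ \cite{Rute} & $\MLR$ \cite{Rute}\\
two-to-one & $\CR$ (Theorem~\ref{thm:CR}) & $\MLR$ (Theorem~\ref{thm:main})\\
injective & $\SR$ (Theorem~\ref{thm:SR}) & $\SR$ (Theorem~\ref{thm:SR})\\
\bottomrule
\end{tabular}
\end{center}

\section{Definitions and notation}

We write $2^*$ for the set of binary strings, $2^n$ for the strings of length $n$, $\varepsilon$ for the empty string, and $[\sigma]$ for the cylinder of $\sigma$. Clopen sets are always presented as finite lists of cylinders. A clopen set can be cut effectively into clopen pieces of any prescribed dyadic rational measures with the correct sum. The standard facts below can be found in \cite[Chs.~6, 7]{DH}.

A \emph{Martin-L\"of test} is a uniformly $\Sigma^0_1$ sequence $(V_k)$ with $\lambda(V_k)\le2^{-k}$. A sequence is in $\MLR$ if it lies outside $\bigcap_kV_k$ for every such test, and one \emph{universal} test suffices.

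A \emph{martingale} is a function $M\colon2^*\to[0,\infty)$ with $2M(\tau)=M(\tau0)+M(\tau1)$. It \emph{succeeds} on $y$ if $\sup_nM(y\uh n)=\infty$, and $y\in\CR$ if no computable martingale succeeds on $y$. Call $M$ \emph{normalized} if it is a computable function into the positive rationals and there is a constant $d$ with $M(\tau u)\ge M(\tau)-d$ for all strings $\tau,u$. Such a martingale tends to infinity wherever it succeeds. By the savings trick and rational approximation, each computable martingale can be replaced by a normalized one that succeeds wherever the original does.

For a computable probability measure $\mu$, a \emph{clopen test} is a computable sequence of clopen sets $E_k$ with $\mu(E_k)\le2^{-k}$. It \emph{captures} the points that lie in infinitely many $E_k$. A point is $\mu$-Schnorr random if and only if no clopen test captures it. (This is the characterization by total Solovay tests, with the strings grouped into finite blocks.) A constant factor in the bound makes no difference. Unless stated otherwise, $\mu=\lambda$.

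A sequence $y$ is \emph{Church stochastic} if, for each decidable $Z\subseteq2^*$, the subsequence of bits $y(n)$ with $y\uh n\in Z$ is finite or has limiting frequency of ones equal to $1/2$. Every computably random sequence is Church stochastic.

A map is \emph{a.e.\ computable} if it is partial computable with a domain of measure one. We specify a total computable measure-preserving map $T$ through its \emph{cells} $C_\tau=T^{-1}[\tau]$. Any computable family of clopen sets with
\[
C_\varepsilon=\Cs,\qquad C_\tau=C_{\tau0}\sqcup C_{\tau1},\qquad\lambda(C_\tau)=2^{-|\tau|}
\]
determines such a map, and $T^{-1}\{y\}=\bigcap_nC_{y\uh n}$. We say that $T$ has \emph{delay one} if $T(x)\uh n$ depends only on $x\uh{n+1}$ for every $n$. Equivalently, each $C_\tau$ is a union of two cylinders of length $|\tau|+1$. A map of delay one is two-to-one.

\section{Randomness conservation for maps of delay one}\label{sec:three}

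This section is devoted to the next theorem.

\begin{thm}\label{thm:three}
There are total computable measure-preserving maps $F_1,F_2,F_3$ of delay one and a computable martingale $M$ such that, for $x\in\Cs$, the following are equivalent.
\begin{enumerate}
\item $x$ is Martin-L\"of random.
\item $F_1(x),F_2(x),F_3(x)$ are computably random.
\item $F_1(x),F_2(x),F_3(x)$ are Church stochastic.
\item $M$ succeeds on none of $F_1(x),F_2(x),F_3(x)$.
\end{enumerate}
\end{thm}

\subsection{Description of the construction}
Each map pairs off the input strings and reveals which pair contains the input, but not which member. When one member is enumerated into a Martin-L\"of test, the map releases the missing bit and the gambler bets on that member. A string loses money if its partner is enumerated before it. We choose the three pairings to form an expander, so that a small set has many partners outside itself. By enumerating some extra strings early and adjusting the stakes, we ensure that each enumerated string makes a net profit on its three bets. The procedure then starts again.

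Postponing a bet while waiting for an enumeration goes back to Muchnik, Semenov, and Uspensky \cite{MSU}. Restarting several strategies on a common cell is taken from Petrovi\'c \cite{Pet12}, and a strategy that holds back one bit of an encoded sequence appears in \cite{Pet26}. The choice of extra strings is related to expander pruning in graph algorithms \cite{SW}.

\subsection{A tower of expanders}
For disjoint vertex sets $X,Y$ in a graph, let $e(X,Y)$ be the number of edges between them, with multiplicity. Let $\partial X$ be the number of edges leaving $X$.

\begin{lem}\label{lem:tower}
There are computable involutions $\pi_1,\pi_2,\pi_3$ of $2^*$ which preserve length and the prefix relation, change the first bit of every nonempty string, and have the following property. For $n\ge1$, let $\Gamma_n$ be the graph on $2^n$ with one edge $\{v,\pi_iv\}$ for each $i$ and each such pair. Then
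\begin{equation}\label{eq:exp}
\partial X\ge|X|/12\qquad(X\subseteq2^n,\ |X|\le2^{n-1}).
\end{equation}
\end{lem}

\begin{proof}
On $2^3$, let the three involutions be bitwise addition of $100$, $110$, and $101$. Define them on shorter strings by truncation. Then $\Gamma_3$ is the cube, whose second largest adjacency eigenvalue is $1$.

Given $\Gamma_n$ with $n\ge3$ and a function $s$ from its edges to $\{0,1\}$, let $\pi_i(vb)$ be $\pi_i(v)$ followed by the bit $b+s(\{v,\pi_iv\})\bmod2$. The resulting graph $\Gamma_{n+1}$ is again simple. Its eigenvalues, with multiplicity, are those of $\Gamma_n$ together with those of the adjacency matrix of $\Gamma_n$ signed by $(-1)^s$ \cite[Lem.~3.1]{BL}. Marcus, Spielman, and Srivastava \cite[Thm.~5.3]{MSS} proved that every $d$-regular graph has a signing all of whose eigenvalues are at most $2\sqrt{d-1}$. Since $2\sqrt2<17/6$, we can search for an $s$ that keeps the second largest eigenvalue below $17/6$.

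The Rayleigh quotient of the Laplacian now gives $\partial X\ge\frac16|X|(1-2^{-n}|X|)$ for $n\ge3$, which implies \eqref{eq:exp}. For $n<3$, replace $X$ by its set of extensions in $2^3$. This multiplies $|X|$ and $\partial X$ by the same factor.
\end{proof}

Fix these graphs and put $q=1728$. For $S\subseteq2^n$, let $S^+\subseteq2^{n+1}$ be the set of one-bit extensions of its members. Then $|S^+|=2|S|$ and $\partial S^+=2\partial S$.

\begin{defn}
A set $S\subseteq2^n$ is \emph{stable} if, for all $X\subseteq2^n\smallsetminus S$,
\begin{equation}\label{eq:stable}
\partial(S\cup X)-\partial S\ge\frac{\partial X}{72}-\frac{|X|}{q}.
\end{equation}
\end{defn}

If $Y$ is the complement of $S\cup X$, then the left side is $e(X,Y)-e(X,S)$, while $\partial X=e(X,Y)+e(X,S)$. So \eqref{eq:stable} is equivalent to
\begin{equation}\label{eq:stable2}
\tfrac{73}{72}\,e(X,S)\le\tfrac{71}{72}\,e(X,Y)+|X|/q.
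\end{equation}

\begin{lem}\label{lem:stable}
Let $S\subseteq2^n$.
\begin{enumerate}
\item If $S$ is stable, then so is $S^+$.
\item If $S$ is stable, $X\subseteq2^n\smallsetminus S$, and $|X|\le2^{n-1}$, then $\partial(S\cup X)-\partial S\ge|X|/q$.
\item Suppose $0\le u\le2^{n-20}$, $|S|\le2^{n-1}$, and $\partial S\le3u+|S|/24$. Then there is a stable $S'\supseteq S$ with $\partial S'\le3u+|S'|/24$ and $|S'|\le72u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X\subseteq2^{n+1}\smallsetminus S^+$, and let $Y$ be the complement of $S^+\cup X$. For $v\in2^n$, let $m(v)$ be the number of extensions of $v$ in $X$. For $j=1,2$, put $X_j=\{v:m(v)\ge j\}$ and $Y_j=2^n\smallsetminus(S\cup X_j)$. Over each edge $\{v,v'\}$ of $\Gamma_n$ lie two edges matching the extensions of $v$ with those of $v'$. Hence
\[
|X|=|X_1|+|X_2|,\qquad e(X,S^+)=e(X_1,S)+e(X_2,S).
\]
If $v,v'\notin S$, then at least $|m(v)-m(v')|$ of these two edges join $X$ to $Y$. Therefore $e(X,Y)\ge e(X_1,Y_1)+e(X_2,Y_2)$. Now add the inequalities \eqref{eq:stable2} for $X_1$ and $X_2$.

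(2) This follows from \eqref{eq:exp} and \eqref{eq:stable}, since $q=2\cdot12\cdot72$.

(3) By \eqref{eq:exp}, $|S|/12\le3u+|S|/24$, so $|S|\le72u$. If $S$ is stable we are done. Otherwise take an $X$ violating \eqref{eq:stable}, necessarily nonempty. Since $\partial X\le3|X|$,
\[
\partial(S\cup X)\le\partial S+|X|/24\le3u+|S\cup X|/24.
\]
The failure of \eqref{eq:stable2} gives $|X|<\frac{73}{72}q\cdot3|S|=5256|S|$. Thus $|S\cup X|\le5257\cdot72u\le2^{19}u\le2^{n-1}$. So $S\cup X$ again satisfies the hypotheses, and we repeat until the set is stable.
\end{proof}

\subsection{Choosing the stakes}
Let $W$ be a prefix-free set of nonempty strings. Call $v$ \emph{$i$-terminal} for $W$ if at least one of $v,\pi_iv$ is in $W$ and neither has a proper prefix in $W$. This condition is symmetric in $v$ and $\pi_iv$. Each $w\in W$ has exactly one $i$-terminal prefix, namely its shortest prefix $v$ with $v\in W$ or $\pi_iv\in W$.

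\begin{lem}\label{lem:stakes}
Uniformly in a $\Sigma^0_1$ set $U$ with $\lambda(U)\le2^{-20}$, one can compute a decidable prefix-free set $W$ of nonempty strings and, for each $i$-terminal $v$, an integer $f_i(v)\in[-q,q]$, such that:
\begin{enumerate}
\item every point of $U$ has a prefix in $W$;
\item $f_i(\pi_iv)=-f_i(v)$;
\item if $w\in W$ and $v_i$ is its $i$-terminal prefix, then $f_1(v_1)+f_2(v_2)+f_3(v_3)\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Enumerate strings whose cylinders have union $U$. Let $U_n$ be the set of strings of length $n$ that extend a string enumerated within $n$ steps. Then $U_{n-1}^+\subseteq U_n$ and $|U_n|\le2^{n-20}$. Starting from $S_1=U_1=\varnothing$, we compute stable sets $S_n\supseteq S_{n-1}^+\cup U_n$ with
\[
\partial S_n\le3|U_n|+|S_n|/24,\qquad|S_n|\le72|U_n|.
\]
Indeed, the set $S=S_{n-1}^+\cup U_n$ arises from $S_{n-1}^+$ by adding at most $|U_n|-2|U_{n-1}|$ vertices, each of degree three. Hence $\partial S\le3|U_n|+|S|/24$ and $|S|\le72|U_n|\le2^{n-1}$. By Lemma~\ref{lem:stable}(3), a finite search finds $S_n$.

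Put $W_n=S_n\smallsetminus S_{n-1}^+$ and $W=\bigcup_{n\ge2}W_n$. A string of length $n$ has a prefix in $W$ exactly when it is in $S_n$, and a proper prefix in $W$ exactly when it is in $S_{n-1}^+$. So $W$ is prefix-free and (1) holds.

For $v\in W_n$ we define integers $g_i(v)\in[-q,q]$ and write $g=g_1+g_2+g_3$. Set $g_i(v)=q$ if $\pi_iv\notin S_n$, and $g_i(v)=-q$ if $\pi_iv\in S_{n-1}^+$. The remaining values belong to edges inside $W_n$. Choose them, subject to $g_i(\pi_iv)=-g_i(v)$, so as to minimize
\[
\sum_{v\in W_n}\max\{0,1-g(v)\}.
\]

We claim that $g\ge1$ on $W_n$. The proof is the usual augmenting path argument for the supply--demand theorem \cite{Gale}. Suppose $g(v)\le0$. Let $X$ consist of the vertices reachable from $v$ inside $W_n$ by steps $v'\to\pi_iv'$ with $g_i(v')<q$. If some $v''\in X$ has $g(v'')\ge2$, take a simple path of such steps from $v$ to $v''$. At each step raise $g_i(v')$ by one and lower $g_i(\pi_iv')$ by one. This raises $g(v)$ by one, lowers $g(v'')$ by one, and leaves $g$ unchanged elsewhere, contrary to minimality. Hence $\sum_{v'\in X}g(v')<|X|$.

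On the other hand, edges inside $X$ contribute zero to this sum, edges from $X$ to $S_{n-1}^+$ contribute $-q$, and all other edges leaving $X$ contribute $q$. By Lemma~\ref{lem:stable}(1) and (2),
\[
\sum_{v'\in X}g(v')=q\bigl(\partial(S_{n-1}^+\cup X)-\partial S_{n-1}^+\bigr)\ge|X|.
\]
This contradiction proves the claim.

For $i$-terminal $v$, let $f_i(v)=g_i(v)$ if $v\in W$, and $f_i(v)=-q$ otherwise. If $v\in W_n$ is $i$-terminal and $\pi_iv\notin W$, then $\pi_iv\notin S_n$, so $g_i(v)=q$. Together with the antisymmetry inside $W_n$, this gives (2). Finally, let $w\in W_n$. If $\pi_iw\in S_{n-1}^+$, then $v_i$ is a proper prefix of $w$ and $f_i(v_i)=-q=g_i(w)$. Otherwise $v_i=w$. So the sum in (3) equals $g(w)\ge1$.
\end{proof}

\subsection{Construction}
Let $(V_k)$ be a universal Martin-L\"of test. For each string $\alpha$, apply Lemma~\ref{lem:stakes} to $\{z:\alpha z\in V_{|\alpha|+20}\}$, obtaining $W^\alpha$ and $f_i^\alpha$. Define \emph{checkpoints} inductively: $\varepsilon$ is a checkpoint, and if $\alpha$ is one and $w\in W^\alpha$, then so is $\alpha w$. The set of checkpoints is decidable. Since each $W^\alpha$ is prefix-free, the checkpoints along a sequence $x$ form a chain $\alpha_0=\varepsilon,\alpha_1,\ldots$ with $\alpha_{k+1}=\alpha_kw_k$ and $w_k\in W^{\alpha_k}$. If $x\notin\MLR$, this chain is infinite.

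Fix $i$. We define the cells $C_\tau$ of $F_i$ recursively, each with a description of one of two kinds. A \emph{single} cell is $[\sigma]$, where $|\sigma|=|\tau|$. A \emph{paired} cell is
\[
\langle\alpha,v\rangle=[\alpha v]\cup[\alpha\,\pi_i(v)],
\]
where $\alpha$ is a checkpoint, $v$ begins with $1$, and $|\alpha v|=|\tau|+1$. Start with the single cell $[\varepsilon]$. Whenever a single cell $[\alpha]$ appears with $\alpha$ a checkpoint, describe it instead as $\langle\alpha,1\rangle$, which is the same set. Then split according to these rules.
\begin{enumerate}
\item[(a)] If $C_\tau=[\sigma]$ is single, let $C_{\tau b}=[\sigma b]$.
\item[(b)] If $C_\tau=\langle\alpha,v\rangle$ and $v$ is not $i$-terminal for $W^\alpha$, let $C_{\tau b}=\langle\alpha,vb\rangle$.
\item[(c)] If $C_\tau=\langle\alpha,v\rangle$ and $v$ is $i$-terminal for $W^\alpha$, let $C_{\tau1}=[\alpha v]$ and $C_{\tau0}=[\alpha\,\pi_i(v)]$.
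\end{enumerate}
Define the \emph{stake} $s_i(\tau)$ to be $f_i^\alpha(v)$ in case (c), and $0$ otherwise.

\subsection{Verification}
Each rule splits a cell into halves, and every $C_\tau$ is a union of two cylinders of length $|\tau|+1$. So $F_i$ is total computable, measure-preserving, and of delay one. Put $\theta=1/(6q^2)$, define martingales by
\[
M_i(\varepsilon)=1,\qquad M_i(\tau b)=M_i(\tau)\bigl(1+\theta s_i(\tau)(2b-1)\bigr),
\]
and let $M=M_1+M_2+M_3$.

In Theorem~\ref{thm:three}, (1) implies (2) by Theorem~\ref{thm:known}(1), and (2) implies (3) and (4). It remains to show that (3) and (4) fail when $x\notin\MLR$. Let $y_i=F_i(x)$ and $p_i(n)=s_i(y_i\uh n)(2y_i(n)-1)$.

Suppose that the cell of depth $|\alpha_k|$ containing $x$ is $[\alpha_k]=\langle\alpha_k,1\rangle$, as it is for $k=0$. Let $v$ be the $i$-terminal prefix of $w_k$. Along $x$, rule (b) is used $|v|-1$ times, and then rule (c) produces $[\alpha_kv]$. At this step $p_i$ takes the value $f_i^{\alpha_k}(v)$, whichever bit $v$ begins with, by Lemma~\ref{lem:stakes}(2). Rule (a) is then used until $[\alpha_{k+1}]$ is reached. By induction this description holds for all $k$. Thus each $p_i$ is nonzero at most once in each interval $|\alpha_k|\le n<|\alpha_{k+1}|$, and Lemma~\ref{lem:stakes}(3) gives
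\begin{equation}\label{eq:profit}
\sum_{i=1}^3\ \sum_{n<|\alpha_k|}p_i(n)\ge k.
\end{equation}

For $s\ne0$, the decidable set $\{\tau:s_i(\tau)=s\}$ selects at most $k$ of the first $|\alpha_k|$ bits of $y_i$. If $y_i$ is Church stochastic, these bits contribute $o(k)$ to \eqref{eq:profit}. There are only finitely many pairs $(i,s)$, so some $y_i$ is not Church stochastic.

Since $\ln(1+t)\ge t-t^2$ for $|t|\le1/2$, inequality \eqref{eq:profit} also yields
\[
\sum_{i=1}^3\ln M_i(y_i\uh{|\alpha_k|})\ge k\theta-3k\theta^2q^2=k\theta/2.
\]
So $M$ succeeds on some $y_i$. This completes the proof of Theorem~\ref{thm:three}.

\section{Why three maps are needed}\label{sec:two}

Two pairings form a graph of degree at most two, which cannot expand. We turn this observation into a lower bound. Later sections do not depend on it. Petrovi\'c \cite{Pet22} proved related impossibility results for restricted pairs of Kolmogorov--Loveland strategies.

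\begin{thm}\label{thm:two}
Let $F_1,F_2$ be any total computable, measure-preserving, two-to-one maps. There is an $x\notin\MLR$ such that $F_1(x)$ and $F_2(x)$ are computably random.
\end{thm}

For a finite Borel measure $\nu$ and a Borel set $Y$, put
\[
\psi_\nu(Y)=\nu(F_1(Y))+\nu(F_2(Y)).
\]
The images are Borel by the Lusin--Novikov theorem \cite[\S18]{Kechris}.

\begin{lem}\label{lem:shrink}
If $X$ is clopen, $\psi_\nu(X)<\lambda(X)$, and $\delta>0$, then there is a clopen $X'\subseteq X$ with $\psi_\nu(X')<\lambda(X')<\delta$.
\end{lem}

\begin{proof}
Exchanging the points in each two-point fiber of $F_i$, and fixing all other points, defines a Borel involution. The two involutions give an action of the infinite dihedral group. Jackson, Kechris, and Louveau \cite{JKL} proved that the orbit relation of a Borel action of a finitely generated group of polynomial growth is an increasing union of Borel equivalence relations $\sim_m$ with finite classes. Apply this to our action, and let $r_m(x)$ be the lexicographically least point of the $\sim_m$-class of $x$.

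Let $D_{i,m}$ be the set of $y$ such that $r_m$ is not constant on $F_i^{-1}\{y\}$. These sets decrease to $\varnothing$ as $m\to\infty$. Fix $m$ with
\[
\psi_\nu(X)+\nu(D_{1,m})+\nu(D_{2,m})<\lambda(X).
\]
Since $r_m$ is finite-to-one, the pushforward of $\lambda$ along $r_m$ has no atoms. So for large $n$, all the sets $Y_\sigma=X\cap r_m^{-1}[\sigma]$ with $\sigma\in2^n$ have measure less than $\delta$. A point lies in at most two of the images $F_i(Y_\sigma)$, and in at most one unless it belongs to $D_{i,m}$. Hence
\[
\sum_\sigma\psi_\nu(Y_\sigma)<\lambda(X)=\sum_\sigma\lambda(Y_\sigma).
\]
Choose $\sigma$ with $\psi_\nu(Y_\sigma)<\lambda(Y_\sigma)$. By regularity there is a compact $K\subseteq Y_\sigma$ with $\psi_\nu(K)<\lambda(K)<\delta$. Let $K_j\subseteq X$ be clopen sets decreasing to $K$. By compactness $F_i(K_j)$ decreases to $F_i(K)$, so $X'=K_j$ works for large $j$.
\end{proof}

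\begin{proof}[Proof of Theorem~\ref{thm:two}]
We follow the usual scheme for separating $\CR$ from $\MLR$ \cite[Ch.~7]{DH}, adding one martingale at a time with a small weight. For clopen $X$, the number $\psi_\nu(X)$ is the decreasing limit of
\[
\psi^n_\nu(X)=\sum_{i=1}^2\sum\bigl\{\nu[\tau]:\tau\in2^n,\ F_i^{-1}[\tau]\cap X\ne\varnothing\bigr\}.
\]
For computable $\nu$, the set $X'$ of Lemma~\ref{lem:shrink} can therefore be found by search. This gives a partial computable function $(e,N)\mapsto X(e,N)$, all of whose values are clopen sets of measure less than $2^{-N}$, with the following property. If $e$ codes a pair $(\nu,X)$ as in the lemma, then $X(e,N)$ is defined and satisfies the conclusion of the lemma. The sets $V_k=\bigcup_eX(e,e+k+1)$, with undefined terms omitted, form a Martin-L\"of test.

List all normalized martingales, noneffectively, as $M_0,M_1,\ldots$, with constants $d_0,d_1,\ldots$. We choose positive rationals $c_k$ and clopen sets $X_k$ such that $\psi_{\nu_k}(X_k)<\lambda(X_k)$, where
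\[
\nu_k[\tau]=2^{-|\tau|}\sum_{j\le k}c_jM_j(\tau).
\]
Start with $X_0=\Cs$ and a small $c_0$. Given stage $k$, let $e$ code $(\nu_k,X_k)$ and put $X_{k+1}=X(e,e+k+1)\subseteq X_k\cap V_k$. Then choose $c_{k+1}$ small enough to preserve the strict inequality.

For each $k$, take $n\ge k$ with $\psi^n_{\nu_k}(X_k)<\lambda(X_k)$. Every cell of depth $n$ has measure $2^{-n}$, so
\[
\int_{X_k}\sum_{i=1}^2\sum_{j\le k}c_jM_j(F_i(x)\uh n)\,d\lambda(x)\le\psi^n_{\nu_k}(X_k)<\lambda(X_k).
\]
The integrand is thus below $1$ at some $x_k\in X_k$. It follows that
\[
M_j(F_i(x_k)\uh m)\le1/c_j+d_j\qquad(j,m\le k,\ i=1,2).
\]
Let $x$ be the limit of a convergent subsequence of $(x_k)$. By continuity these bounds hold at $x$ for all $j$ and $m$, so both images of $x$ are computably random. Also $x\in\bigcap_kX_k\subseteq\bigcap_kV_k$, so $x\notin\MLR$.
\end{proof}

\section{No-randomness-from-nothing for two-to-one maps}\label{sec:nrfn}

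We now prove the following two characterizations.

\begin{thm}\label{thm:CR}
For $y\in\Cs$, the following are equivalent.
\begin{enumerate}
\item $y$ is computably random.
\item $y$ has a Schnorr random preimage under every total computable, measure-preserving, two-to-one map.
\item $y$ is in the range of every a.e.\ computable, measure-preserving, two-to-one map.
\item Whenever $\lambda=\frac12\mu_0+\frac12\mu_1$ for computable probability measures $\mu_0,\mu_1$, the point $y$ is Schnorr random for $\mu_0$ or for $\mu_1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:SR}
The set $\SR$ is invariant under every injective a.e.\ computable measure-preserving map. Each point outside $\SR$ is omitted from the range of some such map.
\end{thm}

Any $y\in\SR\smallsetminus\CR$ fails (4) of Theorem~\ref{thm:CR}, which answers \cite[Question~23]{Rute}.

\subsection{Layouts}
To control the fibers, we divide each cell into two parts and keep each part small in diameter.

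\begin{defn}
A \emph{layout} of depth $n$ is a partition of $\Cs$ into clopen sets $A_\tau,B_\tau$, for $\tau\in2^n$, such that each cell $C_\tau=A_\tau\cup B_\tau$ has measure $2^{-n}$. The \emph{share} at $\tau$ is $a(\tau)=2^n\lambda(A_\tau)$. The layout is \emph{proper} if none of its parts is empty. A \emph{refinement} is a layout of depth $n+r$, with $r\ge1$, such that $A_{\tau u}\subseteq A_\tau$ and $B_{\tau u}\subseteq B_\tau$ for all $u\in2^r$.
\end{defn}

Any dyadic rationals $a(\tau u)\in[0,1]$ whose average over $u\in2^r$ is $a(\tau)$ are the shares of a refinement, which we can compute.

\begin{lem}\label{lem:clean}
Given a proper layout, $k\in\mathbb N$, and a rational $\delta\in(0,1)$, one can compute a proper refinement in which each part lies in a cylinder of length $k$ and $a(\tau u)\ge(1-\delta)a(\tau)$ for all $\tau,u$.
\end{lem}

\begin{proof}
The conditions are decidable, so it is enough to show that they can be met above each $\tau\in2^n$ for all large $r$. Write $A_\tau$ as a union of $p$ cylinders and $B_\tau$ as a union of $p'$ cylinders, all of one length, which is at least $k$. Cut each cylinder of $A_\tau$ into $p'$ clopen pieces of nearly equal measure, and each cylinder of $B_\tau$ into $p$ such pieces. Pair the $pp'$ pieces of $A_\tau$ with those of $B_\tau$. In each pair $(A',B')$, the ratio $\lambda(A')/\lambda(A'\cup B')$ can be made as close as we like to $p/(p+p')=a(\tau)$. Make it exceed $(1-\delta)a(\tau)$.

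For all large $r$, each pair has $\lambda(A'\cup B')=m2^{-n-r}$ for some integer $m$. Then $\lambda(A')/m$ lies strictly between $(1-\delta)a(\tau)2^{-n-r}$ and $2^{-n-r}$. Cut $A'$ into $m$ clopen pieces with measures in that open interval. Cut $B'$ into $m$ pieces that complete them to sets of measure $2^{-n-r}$. Altogether this gives the required $2^r$ cells.
\end{proof}

A computable sequence of layouts with nested cells and unbounded depth determines a total computable measure-preserving map. If Lemma~\ref{lem:clean} is applied in the sequence with arbitrarily large $k$, then each fiber is covered by two arbitrarily small cylinders, so the map is two-to-one.

\subsection{From martingales to clopen tests}
We make the share oscillate along every sequence on which a given martingale succeeds. Converting success into oscillation of a bounded martingale is a known device; see \cite{FKNS}.

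\begin{prop}\label{prop:H}
For every computable martingale $M$ there are total computable measure-preserving maps $H_0,H_1$ and a clopen test $(E_k)$ such that:
\begin{enumerate}
\item each $H_i$ maps each of $[0]$ and $[1]$ bijectively onto $\Cs$;
\item if $M$ succeeds on $y$, then for some $i$ the test captures both points of $H_i^{-1}\{y\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $M$ is normalized. Put $\delta_k=2^{-k-1}$. Both maps start from the layout $A_\varepsilon=[0]$, $B_\varepsilon=[1]$ of depth $n_0=0$.

At stage $k$ both maps have proper layouts of depth $n_k$. Let $i=k\bmod2$. Apply Lemma~\ref{lem:clean}, with $k$ and $\delta_k$, to the layout of $H_{1-i}$, and let $n_{k+1}$ be the new depth. For each $\tau$ in the layout of $H_i$, consider the numbers
\[
(1-\delta_k)\min\Bigl\{1,\ a(\tau)\frac{M(\tau u)}{M(\tau)}\Bigr\}\qquad(|\tau u|=n_{k+1}).
\]
They lie in $(0,1)$, and their average is less than $a(\tau)<1$. Raise them to dyadic rationals in $(0,1)$ with average exactly $a(\tau)$, and refine the layout of $H_i$ with these shares. In each new cell with share at least $1-\delta_k$, put the $B$-part into $E_k$ and then exchange the names of the two parts. This ends the stage. Note that $\lambda(E_k)\le\delta_k$.

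Every cell has one nonempty part in $[0]$ and one in $[1]$, and the diameters of the parts tend to zero. This proves (1).

Suppose $M$ succeeds on $y$, and let $\rho_k=M(y\uh{n_{k+1}})/M(y\uh{n_k})$. The partial products of the $\rho_k$ tend to infinity. So for some $i$, the partial products over $k\equiv i\pmod2$ are unbounded. Follow the layouts of $H_i$ along $y$, and suppose that only finitely many exchanges occur. At all late stages of parity $i$, the minimum above is then less than $1$, so the share is multiplied by at least $(1-\delta_k)\rho_k$. At the other stages it is multiplied by at least $1-\delta_k$. Since $\prod_k(1-\delta_k)>0$, the share is unbounded, which is absurd.

Hence infinitely many exchanges occur along $y$. At these exchanges the two preimages of $y$ take turns entering $E_k$, which proves (2).
\end{proof}

\subsection{From clopen tests to closed null sets}
The next construction divides a test into alternating blocks, as in Bartoszy\'nski's decomposition of null sets \cite{Bar}. G\'acs, Hoyrup, and Rojas \cite{GHR} give a related construction that turns a failed Schnorr test into a failure of Birkhoff's theorem.

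\begin{prop}\label{prop:J}
For every clopen test $(E_j)$ there are total computable, measure-preserving, two-to-one maps $J_0,J_1$ and a null $\Pi^0_1$ set $Q$ such that:
\begin{enumerate}
\item each $J_i$ is injective on $\Cs\smallsetminus Q$;
\item if the test captures $y$, then $J_i^{-1}\{y\}\subseteq Q$ for some $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Start both maps from the layout $A_\varepsilon=[0]$, $B_\varepsilon=[1]$, and put $j_0=3$. At stage $k$ we change only the layout of $J_i$, where $i=k\bmod2$. Inductively, this layout is proper and all its $A$-parts have measure at least $2^{2-j_k}$. Let $Q_k$ be their union.

Choose $j_{k+1}>j_k$ so that all current $A$-parts of $J_{1-i}$ have measure at least $2^{2-j_{k+1}}$. Put $D_k=\bigcup_{j_k\le j<j_{k+1}}E_j$. For each $\tau$ in the layout of $J_i$ we have $\lambda(D_k)\le\lambda(A_\tau)/2$, so we can find a clopen $K_\tau$ with
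\[
D_k\cap[\tau]\subseteq K_\tau\subseteq[\tau],\qquad\lambda(K_\tau)=\lambda(A_\tau)/2.
\]
Refine the layout to a depth at which every $K_\tau$ is a union of cylinders. Give share $1$ to those $\tau u$ with $[\tau u]\subseteq K_\tau$, and shares in $(0,1)$ to the rest. This is possible because the rest must have average share $a(\tau)/(2-a(\tau))\in(0,1)$. We have now ensured that
\begin{equation}\label{eq:trap}
J_i^{-1}(D_k)\subseteq Q_k.
\end{equation}
In each cell of share $1$, move half of the $A$-part into the empty $B$-part. The layout is proper again. Finish the stage by applying Lemma~\ref{lem:clean} with $k$ and $\delta=1/2$.

Both maps are two-to-one. Also $Q_{k+2}\subseteq Q_k$ and $\lambda(Q_{k+2})=\frac34\lambda(Q_k)$, so
\[
Q=\bigcap_kQ_{2k}\ \cup\ \bigcap_kQ_{2k+1}
\]
is a null $\Pi^0_1$ set. Two points outside $Q$ with the same image under $J_i$ lie in the same $B$-part at all late stages, so they are equal. This proves (1). A captured point lies in $D_k$ for infinitely many $k$ of one parity $i$, and then \eqref{eq:trap} gives (2).
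\end{proof}

\subsection{Proofs of the characterizations}
The positive half of Theorem~\ref{thm:SR} is close to Rute's results on maps with computable conditional probabilities \cite[\S1.1]{Rute}; see also \cite{Rute2}. We include a direct proof.

\begin{proof}[Proof of Theorem~\ref{thm:SR}]
If $y\notin\SR$, apply Proposition~\ref{prop:J} to a test capturing $y$, and restrict the appropriate $J_i$ to $\Cs\smallsetminus Q$. The resulting map is injective and omits $y$.

Now let $T$ be injective, a.e.\ computable, and measure-preserving, and let $y\in\SR$. By Theorem~\ref{thm:known}(1), we need only find a Schnorr random preimage of $y$. By the Lusin--Souslin theorem \cite[\S15]{Kechris}, $T^{-1}$ is a Borel function, defined almost everywhere. Hence there are locally constant functions $\gamma_n\colon\Cs\to2^n$ with
\[
\lambda\{x':\gamma_n(T(x'))\ne x'\uh n\}<2^{-n}.
\]
We can find them by search, since this measure is computable for each candidate. The clopen set on which $\gamma_{n+1}$ fails to extend $\gamma_n$ has measure less than $2^{1-n}$. As $y\in\SR$, there is an $x$ with $\gamma_n(y)=x\uh n$ for all large $n$.

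Let $(E_k)$ be a computable sequence of clopen subsets of $\Cs\times\Cs$ with
\[
\lambda\{x':(x',T(x'))\in E_k\}\le2^{-k}.
\]
We claim that $(x,y)$ lies in only finitely many $E_k$. Compute $n_k\ge k$ such that membership in $E_k$ depends only on the first $n_k$ bits of each coordinate. The clopen set $\{y':(\gamma_{n_k}(y')0^\infty,y')\in E_k\}$ has measure at most $2^{1-k}$, as one sees by pulling it back along $T$. So $y$ lies in only finitely many of these sets, and the claim follows.

Applied to sets $E_k$ depending only on the first coordinate, the claim shows that $x\in\SR$. Next, compute $t_k$ such that the machine for $T$ prints at least $k$ bits within $t_k$ steps with probability at least $1-2^{-k}$. Let $E_k$ consist of the pairs $(x',y')$ for which the output on $x'$ after $t_k$ steps does not extend $y'\uh k$. The claim now shows that $T(x)=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CR}]
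By Theorem~\ref{thm:known}(2), (1) implies (2) and (3). It also implies (4), because a point that is computably random for a sum of uniformly computable measures is computably random for one of the summands \cite[Thm.~22]{Rute}.

Suppose $y\notin\CR$. Proposition~\ref{prop:H} gives a map $H=H_i$ under which the two preimages $0z_0$ and $1z_1$ of $y$ are not Schnorr random. So (2) fails, and $z_0,z_1\notin\SR$.

The maps $\varphi_b(z)=H(bz)$ are computable homeomorphisms of $\Cs$. Let $\mu_b$ be the pushforward of $\lambda$ along $\varphi_b$. Then $\lambda=\frac12\mu_0+\frac12\mu_1$. Moreover, $\varphi_b$ carries a clopen test for $\lambda$ capturing $z_b$ to a clopen test for $\mu_b$ capturing $y$. So (4) fails.

Finally, Theorem~\ref{thm:SR} gives injective a.e.\ computable measure-preserving maps $T_b$ omitting $z_b$. The map $bz\mapsto\varphi_b(T_b(z))$ is a.e.\ computable, measure-preserving, and two-to-one, and it omits $y$. So (3) fails.
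\end{proof}

\section{Characterizing Martin-L\"of randomness with two maps}\label{sec:main}

One more map is needed, to move the set $Q$ of Proposition~\ref{prop:J} into the fixed set $P$. We use that $P$ is closed and has no isolated points, and that it is decidable whether a clopen set meets $P$.

\begin{lem}\label{lem:homeo}
For every null $\Pi^0_1$ set $Q$ there is a computable measure-preserving homeomorphism $h$ of $\Cs$ with $h(Q)\subseteq P$.
\end{lem}

\begin{proof}
We use a back-and-forth construction. At each stage we have two finite clopen partitions of $\Cs$, matched into pairs $(C,D)$ with $\lambda(C)=\lambda(D)>0$. Some pairs are marked. We require $D\cap P\ne\varnothing$ in marked pairs, and $C\cap Q=\varnothing$ in unmarked pairs. Begin with the marked pair $(\Cs,\Cs)$. Stage $k$ has two steps, and in both the pieces of an unmarked pair stay unmarked.

First, cut each $C$ into cylinders of length at least $k$, and cut $D$ into matching pieces. If the pair is marked, then $D\cap P$ is infinite, so we can make every piece of $D$ meet $P$. Mark all the resulting pairs.

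Second, cut each $D$ into cylinders of length at least $k$, and cut $C$ into matching pieces. If the pair is marked, choose one of these cylinders $D'$ that meets $P$. Since $Q$ is null and $\Pi^0_1$, we can find a clopen $C'$ with $Q\cap C\subseteq C'\subseteq C$ and $\lambda(C')=\lambda(D')$. Use $C'$ as the piece matched with $D'$, and mark only this piece of the pair.

In the limit we obtain a computable measure-preserving homeomorphism with $h(C)=D$ for every pair. A point $x\in Q$ always lies in the first set of a marked pair, so $h(x)$ is in the closure of $P$, which is $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F_1,F_2,F_3$ and $M$ from Theorem~\ref{thm:three}. Apply Proposition~\ref{prop:H} to $M$, then Proposition~\ref{prop:J} to the resulting test $(E_k)$, and then Lemma~\ref{lem:homeo} to the resulting set $Q$. This gives eight total computable, measure-preserving, two-to-one maps
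\[
F_1,\ F_2,\ F_3,\ H_0,\ H_1,\ J_0,\ J_1,\ h.
\]

We claim that a set $R'$ which is disjoint from $P$ and invariant under all eight is contained in $\MLR$. Suppose $x\in R'\smallsetminus\MLR$. By randomness conservation for the $F_i$, the set $R'$ contains a point on which $M$ succeeds. By no-randomness-from-nothing for the $H_i$, it contains a point captured by $(E_k)$. By no-randomness-from-nothing for the $J_i$, it contains a point of $Q$. By randomness conservation for $h$, it contains a point of $P$. This contradiction proves the claim.

Index the eight maps as $T_s$ for $s\in2^3$, and read $s$ as a residue modulo $8$. Define
\[
F(0\,s\,x)=0\,(s+1)\,x,\qquad F(1\,s\,x)=1\,s\,T_s(x).
\]
This map is total computable, measure-preserving, and two-to-one. The set $\MLR$ is disjoint from $P$, and it is invariant under $F$, $G$, and $G_0$ by Theorem~\ref{thm:known}(1).

Conversely, let $R$ be disjoint from $P$ with $F(R)=G(R)=R$. The action of $F$ on $[0]$ shows that membership of $0sx$ in $R$ does not depend on $s$. Using $G$ as well, we get
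\[
R=\{bsx:b\in\{0,1\},\ s\in2^3,\ x\in R'\},\qquad\text{where }R'=\{x:0000x\in R\}.
\]
Since $F^{-1}[1s]=[1s]$, the set $R'$ is invariant under each $T_s$. It is disjoint from $P$, because $x\in P$ implies $0000x\in P$. By the claim $R'\subseteq\MLR$, and so $R\subseteq\MLR$.

Finally, a set invariant under $G_0$ is invariant under $G$ and lies in the domain of $G_0$, which is disjoint from $P$. This gives the second statement.
\end{proof}

\begin{prop}
Neither statement of Theorem~\ref{thm:main} remains true if the two maps are replaced by a single a.e.\ computable measure-preserving map, or by any family of injective ones.
\end{prop}

\begin{proof}
Given a single map $T$, let $R=\bigcup_{n\ge0}T^n(\CR)$. By Theorem~\ref{thm:known}(1), all iterates are defined on $\CR$ and $R\subseteq\SR\subseteq\operatorname{dom}T$. By Theorem~\ref{thm:known}(2), $\CR\subseteq T(\CR)$, so $T(R)=R$. For a family of injective maps, take $R=\SR$ and use Theorem~\ref{thm:SR}. In both cases $R$ is invariant, disjoint from $P$, and strictly larger than $\MLR$.
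\end{proof}

If we keep the maps total but drop the bound on their fibers, then it is enough to exclude a single sequence.

\begin{cor}
$\MLR$ is the largest set that omits $0^\infty$ and is invariant under all total computable measure-preserving maps.
\end{cor}

\begin{proof}
Since $P$ is null and $\Pi^0_1$, we can compute decreasing clopen sets $C_{0^n}\supseteq P$ of measure $2^{-n}$. Put $C_{0^n1}=C_{0^n}\smallsetminus C_{0^{n+1}}$, and obtain the remaining cells by repeated halving. The resulting map sends all of $P$ to $0^\infty$. An invariant set omitting $0^\infty$ is therefore disjoint from $P$, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
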